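\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\db}{\bar\partial}

\title{Beyond the Elliptic Ginibre Ensemble: Uniform Kernel Asymptotics for General Potentials and Edge Universality in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akemann, Duits and Molag showed that the kernel of the elliptic Ginibre ensemble is asymptotically the sum of a bulk term and a Szeg\H{o} term, and asked whether this persists for other potentials. We prove that it does, in a fixed neighbourhood of any regular component of the complement of the droplet, whenever the potential is real analytic and strictly subharmonic near its boundary. The droplet may be disconnected or have holes. The formula has an error term of optimal order and is uniform through the error function transition. It yields Widom type asymptotics for planar orthogonal polynomials at a fixed depth inside the droplet. On $\C^d$, for any $d$ and any $C^2$ potential, we prove that the error function kernel is the scaling limit at a non-degenerate point if and only if the droplet has a tangent half-space there in the sense of measure. This gives the edge universality conjectured by Molag.
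\end{abstract}

\section{Introduction}

The eigenvalues of a random normal matrix form a determinantal point process which fills a compact set, the droplet. Inside the droplet correlations decay like a Gaussian. Across its boundary the density drops like an error function. Along the boundary correlations decay only algebraically, as Forrester and Jancovici \cite{FJ} found for the elliptic Ginibre ensemble.

For that ensemble, Akemann, Duits and Molag \cite[Theorem I.1]{ADM} obtained one formula describing both the bulk and the long-range correlations. Their proof rests on Mehler's formula for Hermite polynomials, and they asked whether the result extends to more general potentials. Our first aim is to answer this question, and to include the transition region which their formula leaves out. The same paper introduced a version of the ensemble on $\C^d$. Our second aim is to find the local edge statistics on $\C^d$ for general potentials.

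The model and the results are described below. Section \ref{sec:prep} develops the tools needed near the boundary curves. Section \ref{sec:plane} contains the proofs for $d=1$. Section \ref{sec:d}, which can be read independently, treats arbitrary $d$.

\subsection{The model}

Let $Q:\C^d\to(-\infty,\infty]$ be continuous, not identically $\infty$, with $\liminf_{z\to\infty}Q(z)/\log|z|^2>1$. With $dA$ the Lebesgue measure, put
\[
\langle f,g\rangle_E=\int_E f\bar g\,e^{-nQ}dA,\qquad \|f\|_E^2=\langle f,f\rangle_E,
\]
and omit $E$ when $E=\C^d$. Let $K_n$ be the reproducing kernel of the space $\mathcal P_n$ of polynomials of total degree less than $n$. The point process has correlation kernel
\[
\mathbb K_n(z,w)=K_n(z,w)\,e^{-\frac n2(Q(z)+Q(w))}.
\]
Blackboard letters will always denote kernels multiplied by this factor. The ensemble of \cite{ADM} corresponds to $Q(z)=(|z|^2-\tau\Re\sum_j z_j^2)/(1-\tau^2)$.

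Let $\check Q$ be the largest plurisubharmonic function with $\check Q\le Q$ and $\check Q=\log|z|^2+\OO(1)$ at infinity. We call the compact set $S=\{Q=\check Q\}$ the droplet. For $d=1$ we write $\Delta=\partial\db$. In that case $\check Q$ is harmonic off $S$, and it is $C^{1,1}$ wherever $Q$ is smooth.

\subsection{Main results}

\subsubsection{General potentials in the plane}

\begin{definition}\label{def:reg}
Let $d=1$. A component $U$ of $(\C\cup\{\infty\})\setminus S$ is \emph{regular} if $\Gamma=\partial U$ is a finite union of disjoint non-singular analytic Jordan curves, $S\cup U$ is a neighbourhood of $\Gamma$, and $Q$ is real analytic with $\Delta Q>0$ near $\Gamma$.
\end{definition}

Fix a regular component $U$, bounded or not. The restriction $\check Q|_U$ continues across $\Gamma$ to a harmonic function $V$. The difference $R=Q-V$ is positive in $U$ and vanishes on $\Gamma$ together with its gradient. Hence near $\Gamma$
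\[
R=\xi^2,\qquad \xi\text{ real analytic},\qquad \xi>0\text{ in }U,\qquad |\nabla\xi|=\sqrt{2\Delta Q}\text{ on }\Gamma.
\]
For small $t>0$ let $N_t=\{|\xi|<t\}$ and $U_t=U\cup N_t$. If $f$ is real analytic, $f(z,\bar w)$ denotes its polarization, defined for $z$ near $w$ and holomorphic in $(z,\bar w)$. We set
\[
\zeta=\zeta(z,w)=\xi(z,\bar w).
\]

Three kernels enter the result. The \emph{bulk kernel}
\begin{equation}\label{eq:B}
B_n(z,w)=\frac n\pi\, b_n(z,\bar w)\,e^{nQ(z,\bar w)},\qquad b_n(z,\bar w)=\Delta Q(z,\bar w)+\OO(1/n),
\end{equation}
is the local Bergman kernel of the analytic weight, see (B) in Section \ref{sec:overview}. For the elliptic potential one can take $b_n=1/(1-\tau^2)$.

The \emph{Szeg\H{o} kernel} $S_n$ is the reproducing kernel of the Hardy space of holomorphic functions on $U\setminus\{\infty\}$ with norm given by
\begin{equation}\label{eq:hardy}
\sqrt{\frac{\pi}{2n}}\int_\Gamma|f|^2e^{-nQ}\frac{|dz|}{\sqrt{\Delta Q}},
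\end{equation}
where $f=\OO(|z|^{n-1})$ at infinity is required if $\infty\in U$. By Lemma \ref{lem:szego} it continues across $\Gamma$, with a pole at $\zeta=0$. This pole is cancelled by subtracting
\[
L_n(z,w)=\frac{\sqrt n}{2\pi^{3/2}}\,\frac{\Delta Q(z,\bar w)}{\zeta}\,e^{nV(z,\bar w)}.
\]

\begin{theorem}\label{thm:main}
Let $U$ be regular, let $r_0>0$ be sufficiently small, and put $\mathcal D=\{(z,w):w\in N_{r_0},\ |z-w|<r_0\}$. There is $\delta>0$, independent of $n$, such that as $n\to\infty$
\begin{equation}\label{eq:main}
\mathbb K_n(z,w)=\mathbb S_n(z,w)+\mathbf 1_{\mathcal D}\Big(\tfrac12\erfc(\sqrt n\,\zeta)\,\mathbb B_n(z,w)-\mathbb L_n(z,w)\Big)+\OO\Big(\frac{e^{-\frac n2(R(z)+R(w))}}{\sqrt n}\Big),
\end{equation}
uniformly for all $z,w\in U_\delta$.
\end{theorem}

The natural size of $\mathbb S_n$ is $\sqrt n\,e^{-\frac n2(R(z)+R(w))}$, so the error is smaller by a factor $1/n$. For $Q=|z|^2$, \eqref{eq:main} is Temme's uniform approximation of the incomplete gamma function \cite{Te}. The next term of his expansion is non-zero, so the order of the error cannot be improved. Expanding the error function gives the statement asked for in \cite{ADM}.

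\begin{corollary}\label{cor:adm}
Fix $\mu>0$. Uniformly for $z,w\in U_\delta$ such that $(z,w)\notin\mathcal D$ or $|\zeta|\ge\mu$,
\begin{equation}\label{eq:adm}
\mathbb K_n(z,w)=\mathbf 1_{\mathcal D}\mathbf 1_{\Re\zeta<0}\,\mathbb B_n(z,w)+\mathbb S_n(z,w)+\OO\big(n^{-1/2}e^{-\frac n2(R(z)+R(w))}\big).
\end{equation}
Moreover, uniformly for $z,w\in\Gamma$ with $|z-w|\ge n^{-1/2}$, the two-point cluster function satisfies
\[
-|\mathbb K_n(z,w)|^2=-|\mathbb S_n(z,w)|^2+\OO(|z-w|^{-4}).
\]
\end{corollary}

Suppose that $U$ is the exterior of one curve. Let $\phi$ map it conformally onto the exterior of the unit disc, with $\phi(\infty)=\infty$ and $\phi'(\infty)>0$. Let $\mathcal Q,\mathcal H$ be holomorphic in $U$ and real at $\infty$, with $\Re\mathcal Q=Q$ and $\Re\mathcal H=\log\sqrt{\Delta Q}$ on $\Gamma$. Put $F_n=\sqrt{\phi'}\,\phi^ne^{(n\mathcal Q+\mathcal H)/2}$. The functions $F_n\phi^{-j}$, $j\ge1$, are an orthogonal basis for \eqref{eq:hardy}, so
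\[
S_n(z,w)=\sqrt{\frac n{2\pi^3}}\;\frac{F_n(z)\overline{F_n(w)}}{\phi(z)\overline{\phi(w)}-1}.
\]
For the elliptic potential, \eqref{eq:adm} is then the formula of \cite[Theorem I.1]{ADM}. The indicator used there differs from ours only where the bulk term is smaller than the error. If $\Gamma$ has several components, $S_n$ also depends on the fractional parts of $n$ times the equilibrium masses which they enclose (Section \ref{sec:gauge}).

\begin{remark}
The closest result for general potentials is due to Ameur and Cronvall \cite[Theorem 1.3]{AC}. For a connected droplet they prove $\mathbb K_n=\mathbb S_n(1+\OO(n^{-\beta}))$ for $\beta<\frac14$, away from $\zeta=0$ and within distance $\OO(\sqrt{\log\log n/n})$ of the unbounded component. Refined asymptotics on nearly microscopic scales appear in \cite{Am,Ch,MMO}. For disconnected droplets, long-range asymptotics were known for radial potentials \cite{ACC} and lemniscate ensembles \cite{BY}. Ameur and Jahic \cite{AJ} expect a universal version across spectral gaps, and Theorem \ref{thm:main} provides it. Proposition \ref{prop:out} below also covers their outpost ensembles, without their compatibility conditions.
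\end{remark}

Let $P_{n-1}$ be the orthonormal polynomial of degree $n-1$ for the weight $e^{-nQ}$, with positive leading coefficient. If $\infty\in U$, let $W_n$ be the unit vector for \eqref{eq:hardy} with the largest positive value of $\lim_{z\to\infty}z^{1-n}W_n(z)$.

\begin{corollary}\label{cor:op}
If the unbounded component $U$ is regular, then uniformly on $U_\delta$
\[
P_{n-1}(z)=W_n(z)+\OO\big(n^{-3/4}(1+|z|)^{-1}e^{nV(z)/2}\big).
\]
If $\Gamma$ is a single curve, then $P_{n-1}=(n/2\pi^3)^{1/4}\phi^{-1}F_n\,(1+\OO(1/n))$ on $U_\delta$. In this case the zeros of $P_{n-1}$ stay at a fixed distance from $\overline U$ for large $n$.
\end{corollary}

This is an analogue of Widom's asymptotics for systems of curves \cite{Wi}. For one curve, expansions to all orders are known in shrinking neighbourhoods of $U$. The width is of order $\sqrt{\log n/n}$ in Hedenmalm and Wennman \cite{HW}, and $n^{-1/4}$ in Hedenmalm \cite{He}.

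\subsubsection{The edge in $\C^d$}

Now let $d\ge1$ be arbitrary. No analyticity is needed.

\begin{theorem}\label{thm:edge}
Let $Q\in C^2(\C^d)$ and $z_0\in S$, and suppose that the complex Hessian $H$ of $Q$ at $z_0$ is positive definite. Let $G$ be a complex matrix such that $u\mapsto Q(z_0+Gu)$ has the identity as its complex Hessian at $0$. The following are equivalent.
\begin{itemize}
\item[(i)] The indicator functions of $\sqrt n\,G^{-1}(S-z_0)$ converge in $L^1_{\rm loc}$ to that of $\{\Re u_1<0\}$.
\item[(ii)] There are unimodular functions $c_n$ such that, locally uniformly for $u,v\in\C^d$,
\[
\lim_{n\to\infty}\frac{c_n(u)\overline{c_n(v)}}{n^d\det H}\,\mathbb K_n\Big(z_0+\frac{Gu}{\sqrt n},z_0+\frac{Gv}{\sqrt n}\Big)
=\frac{e^{\sum_j u_j\bar v_j-\frac{|u|^2+|v|^2}2}}{2\pi^d}\erfc\Big(\frac{u_1+\bar v_1}{\sqrt2}\Big).
\]
\end{itemize}
\end{theorem}

Condition (i) holds for a suitable $G$ whenever $S$ agrees near $z_0$, up to a null set, with one side of a $C^1$ hypersurface through $z_0$.

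\begin{remark}
Berman \cite{Be2} left the edge behaviour for $d>1$ as an open problem. Molag proved the limit for the elliptic potential \cite{Mo1}, and treated sums of planar potentials and radial potentials in \cite{Mo2}. He conjectured it for strictly plurisubharmonic $C^2$ potentials whose droplet has smooth boundary \cite[Conjectures 1 and 2]{Mo2}. Theorem \ref{thm:edge} proves this, with the understanding that the normal and the rotation in his statements are taken after the Hessian has been normalized. (His droplet is the support of the equilibrium measure, which under his hypotheses differs from $S$ by a null set.) For $d=1$ and potentials analytic near the edge, (ii) is due to Hedenmalm and Wennman \cite{HW}, and to Cronvall and Wennman \cite{CW} for droplets with several components. Related limits for partial Bergman kernels defined by a circle action or a Hamiltonian are in \cite{RS,ZZ}.
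\end{remark}

\begin{remark}
We do not determine the largest $\delta$ in Theorem \ref{thm:main}. For the elliptic potential the explicit analysis of \cite{ADM} reaches further, up to the focal segment. We also do not treat cusps. For $d>1$ we obtain neither a rate nor the long-range correlations.
\end{remark}

\subsection{Outline of the proofs}\label{sec:overview}

Neither proof uses orthogonal polynomials. For Theorem \ref{thm:main} we split the bulk kernel by means of $\erfc(t)+\erfc(-t)=2$. After a correction by the Szeg\H{o} kernel, one half is almost a polynomial. A shift of contour shows that the other half is almost orthogonal to all polynomials. An error function ansatz was used for a different object, the Cauchy transform of a weighted orthogonal polynomial, in \cite{He}.

For Theorem \ref{thm:edge} we follow the scheme of \cite{CW}: an upper bound from the Paley--Wiener theorem and a lower bound from peak polynomials. The new steps are a uniqueness theorem for the blow-up of $\check Q$, and a construction of peak polynomials that uses nothing but this blow-up.

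We rely on three results from the literature.

\medskip\noindent\textbf{(H)} (H\"ormander \cite{Ho}.) Let $\varphi$ be locally bounded and plurisubharmonic on $\C^d$, and let $g$ be a smooth, compactly supported, $\db$-closed $(0,1)$-form. If $\lambda>0$ and $\varphi-\lambda|z|^2$ is plurisubharmonic near the support of $g$, then $\db f=g$ has a solution with $\int|f|^2e^{-\varphi}dA\le\frac2\lambda\int|g|^2e^{-\varphi}dA$.

\medskip\noindent\textbf{(B)} (Rouby, Sj\"ostrand and V\~u Ng\d{o}c \cite{RSV}, Deleporte \cite{De}; we use \cite[Theorem 1.1]{DHS}.) There is a kernel of the form \eqref{eq:B}, with $b_n$ holomorphic on a fixed neighbourhood of $\{(z,\bar z):z\in\Gamma\}$, which has the following property. Let $r_0$ be small, and let $\beta=\beta(z-w)$ be a smooth cut-off with values in $[0,1]$, equal to $1$ for $|z-w|\le r_0$ and supported in $|z-w|<2r_0$. Then for some $c>0$
\begin{equation}\label{eq:repr}
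p(w)=\langle p,\beta B_n(\cdot,w)\rangle+\OO\big(e^{-cn}e^{nQ(w)/2}\big)\|p\|,\qquad p\in\mathcal P_n,\quad w\in N_{r_0}.
\end{equation}
The cited theorem is local and is stated in $L^2$. Its symbol is unique, so the local symbols agree along $\Gamma$. The form \eqref{eq:repr} then follows from the mean value inequality and the Taylor estimate
\begin{equation}\label{eq:gauss}
2\Re Q(z,\bar w)\le Q(z)+Q(w)-c|z-w|^2.
\end{equation}
Any kernel satisfying \eqref{eq:B} and \eqref{eq:repr} may serve as $B_n$.

\medskip\noindent\textbf{(R)} (Berman \cite{Be1}.) If $Q\in C^2(\C^d)$, then $\check Q$ is locally $C^{1,1}$ and $\det(\partial_j\db_k\check Q)=\mathbf 1_S\det(\partial_j\db_kQ)$ almost everywhere.

\section{Analysis near the boundary curves}\label{sec:prep}

In this section and the next, $d=1$ and $U$ is regular. We orient $\Gamma$ with $U$ on its left. The Schwarz reflection in $\Gamma$ is written $z\mapsto z^*$. It is antiholomorphic, and $\xi(z^*)=-\xi(z)+\OO(\xi(z)^2)$. A function called holomorphic on a set containing $\infty$ is \emph{required to vanish there}. Constants $c,C>0$ never depend on $n$.

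\subsection{Removing the exponential factor}\label{sec:gauge}

Let $D_1,\dots,D_\ell$ be the components of the complement of $\overline U$ in the sphere, and fix finite points $y_j\in D_j$. The numbers $\mu_j=\frac1{2\pi i}\int_{\partial D_j}\partial V\,dz$ are real, and modulo $1$ they are the equilibrium masses of the $D_j$. Their sum is $1$ if $\infty\in U$, and $0$ otherwise. We can therefore choose $\alpha_j=\alpha_j(n)\in[-\ell,\ell]$ with $n\mu_j+\alpha_j\in\mathbb Z$ and $\sum\alpha_j=0$. Put
\[
\omega(z)=\sum_j\alpha_j\log|z-y_j|^2 .
\]
The periods of $\partial(nV+\omega)\,dz$ lie in $2\pi i\mathbb Z$. Exponentiating a primitive gives a single-valued, zero-free holomorphic function $J$ on $U_t\setminus\{\infty\}$, for a fixed small $t$, with
\[
|J|^2e^{-nQ}=\sqrt{2n/\pi}\;e^{\omega}e^{-nR}.
\]
If $\infty\in U$, then $J$ has a pole of order $n$ there. Thus $p/J$ is holomorphic on $U_t$ for every $p\in\mathcal P_n$. Since the $\alpha_j$ are bounded, all bounds on $\omega$ and on its analytic extensions are uniform in $n$.

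\begin{lemma}\label{lem:eval}
Let $0<2t\le r$ be small and fixed, and let $a$ be holomorphic on $U_r$. For large $n$,
\[
\sup_{U\setminus N_r}|a|\le C_r\|Ja\|_{N_r},\qquad \sup_{U_t}|a|\le C_t\,e^{2nt^2}\|Ja\|_{N_r}.
\]
\end{lemma}

\begin{proof}
We have $|J|^2e^{-nQ}\ge c\sqrt n$ where $0<\xi<n^{-1/2}$. So on some level set of $\xi$ in this range, $\int|a|^2|dz|\le C\|Ja\|_{N_r}^2$. Cauchy's formula gives the first bound. On $N_{2t}$ we have $|J|^2e^{-nQ}\ge ce^{-4nt^2}$. The mean value inequality gives the second bound on $\{\xi=-t\}$, and the maximum principle extends it to $U_t$.
\end{proof}

Let $k,s,m,\varpi$ be the kernels $K_n,S_n,B_n,L_n$ divided by $J(z)\overline{J(w)}$. We write $s_w=s(\cdot,w)$, and similarly for the others. By polarization,
\begin{equation}\label{eq:m}
m=\sqrt{\frac n{2\pi}}\,b_n(z,\bar w)\,e^{-\omega(z,\bar w)}e^{n\zeta^2},\qquad
\varpi=\frac{\Delta Q(z,\bar w)\,e^{-\omega(z,\bar w)}}{2\sqrt2\,\pi\,\zeta}.
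\end{equation}
Put $m^\pm=\frac12\erfc(\pm\sqrt n\zeta)\,m$, so that $m=m^++m^-$. Theorem \ref{thm:main} now reads
\begin{equation}\label{eq:goal}
k=s+\mathbf 1_{\mathcal D}\,(m^+-\varpi)+\OO(1/n)\qquad\text{on }U_\delta\times U_\delta.
\end{equation}

\subsection{The Szeg\H{o} kernel}

The kernel $s$ reproduces the Hardy space $H^2$ of $U$ for the inner product
\[
(a,b)_\Gamma=\int_\Gamma a\bar b\,\varrho\,|dz|,\qquad \varrho=e^{\omega}/\sqrt{\Delta Q}.
\]
Write $\varrho\,|dz|=\kappa\,dz$ on $\Gamma$. Then $\kappa$ and $1/\kappa$ extend as uniformly bounded holomorphic functions to a fixed neighbourhood of $\Gamma$. The next lemma is a uniform version of the classical relation between the Szeg\H{o} and Garabedian kernels, compare \cite{Bell}.

\begin{lemma}\label{lem:szego}
Given a small $r_0$, there is $t_1>0$ such that $s$ continues meromorphically in $(z,\bar w)$ to $U_{t_1}\times U_{t_1}$, with a pole only at $z=w^*$. For $w\in N_{t_1}$ the following hold.
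\begin{itemize}
\item[(a)] $s_w-\beta\varpi_w$ is uniformly bounded on $U_{t_1}$.
\item[(b)] There is $\lambda_w\in H^2$ with $\overline{s_w(z^*)}\,\kappa(z)=\dfrac1{2\pi i(z-w)}-\lambda_w(z)$ for $z\in U\cap N_{t_1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $H^2$. If $h\perp H^2$, then the Cauchy integral of $\bar h\kappa$ vanishes off $\overline U$, so $\bar h\kappa\in H^2$. Apply this to $h=g-\Pi g$, where $g$ is bounded and holomorphic on $N_t$. We get $\lambda\in H^2$, of norm at most $C\sup|g|$, with
\begin{equation}\label{eq:refl}
\Pi g(z)=g(z)-\overline{(\lambda/\kappa)(z^*)}
\end{equation}
on $\Gamma$. The right side is of Hardy class on the droplet side of $\Gamma$. By Morera's theorem, \eqref{eq:refl} continues $\Pi g$ across $\Gamma$. It also bounds $\Pi g$ on $\{\xi=-t/2\}$. Hence $|\Pi g|\le C_t\sup|g|$ on $U_{t/2}$.

Let $t$ be so small that $|w-w^*|\le r_0/2$ on $N_t$, and put $t_1=t/4$. For $w\in N_{t_1}$ define
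\[
g_w(z)=\overline{\big(2\pi i\,(z^*-w)\,\kappa(z^*)\big)^{-1}}.
\]
This function has a simple pole at $w^*$, with principal part $q_w$. The difference $g_w-q_w$ is holomorphic and uniformly bounded on $N_t$, and depends antiholomorphically on $w$. If $w\in U$, Cauchy's formula says $a(w)=(a,g_w)_\Gamma$ for $a\in H^2$, and $q_w\in H^2$. Therefore
\[
s_w=\Pi g_w=q_w+\Pi(g_w-q_w).
\]
The last expression continues $s$ to $U_{t/2}\times N_{t_1}$, and Hermitian symmetry gives the rest of $U_{t_1}\times U_{t_1}$. Formula \eqref{eq:refl} with $g=g_w-q_w$ gives (b).

For (a), note that $\zeta(w^*,w)$ is antiholomorphic in $w$ and vanishes on $\Gamma$, hence identically. For small $r_0$ the function $\zeta(\cdot,w)$ is injective on $|z-w|\le2r_0$. So it suffices to show that $g_w$ and $\varpi_w$ have the same residue at $w^*$. Both residues are antiholomorphic in $w$, so we may take $w\in\Gamma$. Let $\nu$ be the unit normal at $w$ pointing into $U$, and let $z=w+x\nu$ with $x\to0$. Then $\kappa(w)=i\varrho/\nu$, $z^*-w\sim-x\nu$ and $\zeta\sim x\sqrt{\Delta Q/2}$. Thus $g_w(z)$ and $\varpi_w(z)$ are both asymptotic to $1/(2\pi\varrho x)$.
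\end{proof}

\subsection{Shifting the contour}

The following lemma is the key estimate. It requires a bound on $a$ only outside the droplet, and on $b$ only inside.

\begin{lemma}\label{lem:shift}
For every small $r_1>0$ there is $r\in(0,r_1)$ with the following property. Put $E_\pm=\{r\le\pm\xi\le r_1\}$. If $a,b$ are holomorphic on $N_{2r_1}$, then
\[
\langle Ja,Jb\rangle_{N_r}=\int_\gamma a(z)\,\overline{b(z^*)}\,\kappa(z)\,dz+\OO(1/n)\,\sup_{E_+}|a|\,\sup_{E_-}|b|.
\]
Here $\gamma\subset E_+$ is a fixed system of curves, homotopic to $\Gamma$ in $N_{r_1}$, with $\gamma^*\subset E_-$. The integral equals $(a,b)_\Gamma$.
\end{lemma}

\begin{proof}
We treat one component of $\Gamma$ at a time. Choose real analytic coordinates $z=Z(x,\eta)$ near it, with $\eta\in\mathbb R/2\pi\mathbb Z$, such that $\xi(Z(x,\eta))=x$ and $\eta$ follows the orientation of $\Gamma$. Let $j(x,\eta)$ be $\sqrt2\,e^\omega$ times the absolute value of the Jacobian. Then $j(0,\eta)\,d\eta=\varrho\,|dz|$. Both $Z$ and $j$ extend holomorphically to a strip in $\eta$, and
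\[
\langle Ja,Jb\rangle_{N_r}=\sqrt{\frac n\pi}\int_{-r}^re^{-nx^2}F(x)\,dx,\qquad
F(x)=\int_0^{2\pi}a(Z(x,\eta))\,\overline{b(Z(x,\bar\eta))}\,j(x,\eta)\,d\eta.
\]
For a small $\sigma>0$, the curves $Z(0,\mathbb R\pm i\sigma)$ lie in $\{0<\pm\xi<r_1\}$ and the strip between them lies in $N_{r_1}$. Choose $r$ so small that for $|x|\le r$ the curves $Z(x,\mathbb R\pm i\sigma)$ lie in the interior of $E_\pm$, with the strip still in $N_{r_1}$.

The integrand of $F$ is holomorphic and periodic in $\eta$, so we may integrate over $\Im\eta=\sigma$. Then $a$ is evaluated only in a compact subset of the interior of $E_+$, and $b$ likewise in $E_-$. Cauchy's estimates give
\[
\|F\|_{C^2[-r,r]}\le C\sup_{E_+}|a|\,\sup_{E_-}|b|.
\]
By Taylor's formula the Gaussian integral is $F(0)+\OO(1/n)\|F\|_{C^2}$. Finally, $F(0)=(a,b)_\Gamma$ and $Z(0,\bar\eta)=Z(0,\eta)^*$. So we take $\gamma=Z(0,\mathbb R+i\sigma)$.
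\end{proof}

\subsection{The argument of the error function}

Since $|e^{t^2}\erfc t|\le1$ for $\Re t\ge0$, formulas \eqref{eq:m} and \eqref{eq:gauss} give
\begin{equation}\label{eq:crude}
|m^+|\le|m|+C\sqrt n,\qquad |J(z)\,m(z,w)|^2e^{-nQ(z)}\le Cn^{3/2}e^{nR(w)-cn|z-w|^2}.
\end{equation}

\begin{lemma}\label{lem:sector}
Let $r_0$ be small, $w\in N_{r_0}$ and $|z-w|\le2r_0$. For every $\epsilon>0$ there is $\epsilon'=\epsilon'(\epsilon)>0$ such that, for either choice of sign, the conditions
\[
\pm\xi(z)\ge-\epsilon',\qquad\pm\xi(w)\ge-\epsilon',\qquad |z-w|+|\xi(z)|+|\xi(w)|\ge\epsilon
\]
imply $|\zeta|\ge\epsilon'$ and $m^\pm=\pm\varpi+\OO(1/n)$. If they hold for both signs, then $m=\OO(e^{-cn})$.
\end{lemma}

\begin{proof}
It suffices to show that $|\zeta|\ge\epsilon'$ and $|\arg(\pm\zeta)|\le2\pi/3$. Indeed, in that sector $\erfc t=e^{-t^2}(\sqrt\pi\,t)^{-1}(1+\OO(t^{-2}))$. If both signs apply, then $\Re\zeta^2\le-|\zeta|^2/2$.

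We treat the plus sign; for the other, replace $\xi$ by $-\xi$. By compactness it is enough to prove that $\zeta\ne0$ and $|\arg\zeta|<2\pi/3$ whenever $\xi(z),\xi(w)\ge0$, unless $z=w\in\Gamma$. Taylor's formula gives, with constants independent of $r_0$,
\begin{equation}\label{eq:zeta}
|2\Re\zeta-\xi(z)-\xi(w)|\le C|z-w|^2,\qquad|\zeta-\xi(w)|\ge c|z-w|.
\end{equation}
We may assume $\Re\zeta\le0$. Then $\xi(w)$ and $|\Re\zeta|$ are at most $C|z-w|^2$. In particular $z\neq w$, and $|\zeta|\ge c|z-w|-C|z-w|^2>2|\Re\zeta|$ if $r_0$ is small.
\end{proof}

\section{General potentials in the plane ($d=1$)}\label{sec:plane}

\subsection{Proof of Theorem \ref{thm:main}}

Given $r_0$, choose $r_1$ with $2r_1\le\min(r_0,t_1,\epsilon'(r_0))$. Then take $r$ from Lemma \ref{lem:shift}, and $\delta_1\le\min(r/4,\epsilon'(r))$. Each exponentially small bound below first arises as $\OO(e^{-cn+Cn\delta_1^2})$, with $c,C$ independent of $\delta_1$. We fix $\delta_1$ so small that all of them are $\OO(e^{-cn})$ with a new $c$. In Steps 1--4, $w\in N_{\delta_1}$, and all bounds are uniform in $w$.

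\medskip\noindent\emph{Step 1: a holomorphic splitting of the bulk kernel.}
Consider
\[
s_w+\beta(m^+_w-\varpi_w)\ \text{ on }U_{2r_1},\qquad\qquad\beta m_w\ \text{ on }N_{2r_1}.
\]
These functions are smooth, by Lemma \ref{lem:szego}(a). Their $\db$-derivatives are $(m_w^+-\varpi_w)\db\beta$ and $m_w\db\beta$. By Lemma \ref{lem:sector} with $\epsilon=r_0$, these are $\OO(1/n)$ and $\OO(e^{-cn})$ on the respective sets. Extend the derivatives by zero and subtract their Cauchy transforms. We obtain holomorphic functions
\begin{equation}\label{eq:M}
M^+=s_w+\beta(m_w^+-\varpi_w)+\OO(1/n)\ \text{ on }U_{2r_1},\qquad M=\beta m_w+\OO(e^{-cn})\ \text{ on }N_{2r_1}.
\end{equation}
Put $M^-=M-M^+$, so that $M^-=-s_w+\beta(m_w^-+\varpi_w)+\OO(1/n)$. Lemma \ref{lem:sector} with $\epsilon=r$ gives
\begin{equation}\label{eq:Mpm}
M^\pm=\pm s_w+\OO(1/n)=\OO(1)\qquad\text{on }E_\pm.
\end{equation}

By \eqref{eq:crude} and Lemma \ref{lem:szego}(a), $|M^+|\le C\sqrt n+\beta|m_w|$. On $U_{2r_1}\setminus N_r$ we have $R\ge c\log(2+|z|)$. Also $|z-w|\ge c$ for $z\notin N_r$. Hence \eqref{eq:crude} yields
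\begin{equation}\label{eq:tail}
\|JM^+\|_{U_{2r_1}\setminus N_r}+\|J\beta m_w\|_{\C\setminus N_r}=\OO(e^{-cn}).
\end{equation}

\medskip\noindent\emph{Step 2: $JM^+$ is almost a polynomial.}
Let $\chi$ be a smooth cut-off, equal to $1$ on $U_{r_1}$ and supported in $U_{2r_1}$. Near the support of $\db\chi$ we have $\check Q=Q$ and $\Delta Q>0$. By (H) and \eqref{eq:tail}, there is $f$ with
\[
\db f=JM^+\db\chi,\qquad\|f\|^2\le\int|f|^2e^{-n\check Q}dA=\OO(e^{-cn}).
\]
Near infinity $f$ is analytic, and convergence of the last integral forces $f=\OO(|z|^{n-2})$. So the entire function $p_w=\chi JM^+-f$ belongs to $\mathcal P_n$. Lemma \ref{lem:eval} applied to $f/J$ gives
\begin{equation}\label{eq:pw}
p_w/J=M^++\OO(e^{-cn})\qquad\text{on }U_{\delta_1}.
\end{equation}

\medskip\noindent\emph{Step 3: $p_w$ almost reproduces.}
Put $e_w=K_n(\cdot,w)/\overline{J(w)}-p_w\in\mathcal P_n$. We claim that
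\begin{equation}\label{eq:key}
|\langle p,e_w\rangle|\le\frac Cn\sup_{E_+}|p/J|+Ce^{-cn}\|p\|,\qquad p\in\mathcal P_n.
\end{equation}
Write $p=Ja$. By \eqref{eq:repr} and \eqref{eq:tail}, and then by \eqref{eq:M},
\begin{align*}
\langle p,e_w\rangle=a(w)-\langle p,p_w\rangle
&=\langle Ja,J(\beta m_w-M^+)\rangle_{N_r}+\OO(e^{-cn})\|p\|\\
&=\langle Ja,JM^-\rangle_{N_r}+\OO(e^{-cn})\|p\|.
\end{align*}
Lemma \ref{lem:shift}, \eqref{eq:Mpm} and Lemma \ref{lem:szego}(b) give
\begin{equation}\label{eq:cancel}
\langle Ja,JM^-\rangle_{N_r}=-\int_\gamma a(z)\Big(\frac1{2\pi i(z-w)}-\lambda_w(z)\Big)dz+\OO(1/n)\sup_{E_+}|a|.
\end{equation}
The integrand is holomorphic on $U\setminus N_r$, because $w\in N_r$. If $\infty\in U$, it is $\OO(z^{-2})$ there. So the integral vanishes, and \eqref{eq:key} follows.

\medskip\noindent\emph{Step 4: two applications of \eqref{eq:key}.}
First take $p=e_w$. Lemma \ref{lem:eval} gives $\|e_w\|=\OO(1/n)$, and then $e_w/J=\OO(1/n)$ on $E_+$. Since $k_w=(p_w+e_w)/J$, it follows from \eqref{eq:Mpm} and \eqref{eq:pw} that
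\begin{equation}\label{eq:first}
\sup_{E_+}|k_w|\le C\qquad\text{for every }w\in N_{\delta_1}.
\end{equation}
Next let $z\in N_{\delta_1}$ and take $p=K_n(\cdot,z)/\overline{J(z)}$. Then $p/J=k_z$ is bounded on $E_+$, by \eqref{eq:first}. The norm $\|p\|$ is that of the functional $q\mapsto q(z)/J(z)$ on $\mathcal P_n$, which is $\OO(e^{2n\delta_1^2})$ by Lemma \ref{lem:eval}. Thus \eqref{eq:key} gives $e_w(z)/J(z)=\OO(1/n)$. The maximum principle extends this to $z\in U_{\delta_1}$. With \eqref{eq:M} and \eqref{eq:pw} we obtain
\[
k=s+\beta\,(m^+-\varpi)+\OO(1/n)\qquad\text{on }U_{\delta_1}\times N_{\delta_1}.
\]
By Lemma \ref{lem:sector} with $\epsilon=r_0$, we may replace $\beta$ by $\mathbf 1_{\mathcal D}$.

\medskip\noindent\emph{Step 5: the remaining $w$.}
Let $\delta=\min(\delta_1/8,\epsilon'(\delta_1/2))$, and let $z\in U_\delta$ and $w\in U\setminus N_{\delta_1/2}$. By Lemma \ref{lem:sector}, $\mathbf 1_{\mathcal D}(m^+-\varpi)=\OO(1/n)$. The function $\overline{k(z,w)-s(z,w)}$ is holomorphic in $w$ on this set, and by Step 4 it is $\OO(1/n)$ on the boundary $\{\xi(w)=\delta_1/2\}$. By the maximum principle it is $\OO(1/n)$ throughout. This proves \eqref{eq:goal}. \qed

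\subsection{Proofs of Corollaries \ref{cor:adm} and \ref{cor:op}}

\begin{proof}[Proof of Corollary \ref{cor:adm}]
For all $t\ne0$,
\[
\tfrac12\erfc t=\mathbf 1_{\Re t<0}+\frac{e^{-t^2}}{2\sqrt\pi\,t}\big(1+\OO(|t|^{-2})\big).
\]
Hence $m^+-\varpi=\mathbf 1_{\Re\zeta<0}\,m+\OO(n^{-1}|\zeta|^{-3})$, which gives \eqref{eq:adm}. For $(z,w)\in\mathcal D$ with $z,w\in\Gamma$, \eqref{eq:zeta} gives $|\zeta|\ge c|z-w|$, and \eqref{eq:gauss} gives $|\mathbb B_n|\le Cne^{-cn|z-w|^2}$. So on all of $\Gamma\times\Gamma$ we have $\mathbb K_n=\mathbb S_n+\OO(n^{-1/2}|z-w|^{-3})$. By Lemma \ref{lem:szego}(a), $|\mathbb S_n|\le C\sqrt n/|z-w|$. Squaring gives the second claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:op}]
Normalize $J$ so that $J\sim c_Jz^n$ with $c_J>0$, and let $c_P$ be the leading coefficient of $P_{n-1}$. By \eqref{eq:goal} and Schwarz's lemma at infinity, $k-s=\OO(n^{-1}(1+|z|)^{-1}|w|^{-1})$ for $z\in U_\delta$ and large $w$. Put $s_\infty(z)=\lim_{w\to\infty}\bar w\,s(z,w)$. Then
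\[
\frac{c_P}{c_J}\,\frac{P_{n-1}(z)}{J(z)}=s_\infty(z)+\OO\Big(\frac1{n(1+|z|)}\Big).
\]
Letting $z\to\infty$ gives $(c_P/c_J)^2=s_0+\OO(1/n)$, where $s_0=\lim zs_\infty(z)$. This number is the squared norm of the functional $a\mapsto\lim za(z)$ on $H^2$. Like $\varrho$, it is bounded above and below uniformly in $n$. Since $W_n=Js_\infty/\sqrt{s_0}$, the first claim follows. For one curve, $W_n=(n/2\pi^3)^{1/4}F_n/\phi$. Its modulus is comparable to $n^{1/4}(1+|z|)^{-1}e^{nV/2}$ on $U_\delta$, after decreasing $\delta$ if necessary.
\end{proof}

\subsection{An additional result: outposts}

The set $S$ may contain curves that carry no equilibrium mass, called outposts in \cite{AJ}. They change only the Szeg\H{o} kernel.

\begin{proposition}\label{prop:out}
Let $U$ be a domain whose boundary $\Gamma\subset S$ satisfies the conditions of Definition \ref{def:reg}, and suppose that $\check Q$ is harmonic in $U\setminus\{\infty\}$. Assume that $\Gamma'=S\cap U$ is a finite union of disjoint non-singular analytic Jordan curves, near which $Q$ is real analytic with $\Delta Q>0$. Then Theorem \ref{thm:main} holds with the integral in \eqref{eq:hardy} taken over $\Gamma\cup\Gamma'$.
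\end{proposition}

\begin{proof}
Keep $s$, $\xi$ and $N_t$ as defined from $\Gamma$ alone, and let $s'$ be the new normalized Szeg\H{o} kernel. Let $T\ge0$ be the operator with kernel $s$ on $L^2(\Gamma',\varrho|dz|)$. The two reproducing properties give $s'(z,w)=s(z,w)-(s'_w,s_z)_{\Gamma'}$. Hence
\[
s'(z,w)-s(z,w)=-\big((I+T)^{-1}s_w,s_z\big)_{\Gamma'},\qquad(a,s'_w-s_w)_\Gamma=-(a,s'_w)_{\Gamma'}\quad(a\in H^2).
\]
By Lemma \ref{lem:szego}, $s'-s$ is holomorphic in $(z,\bar w)$ and uniformly bounded on $U_{t_1}\times U_{t_1}$, and both identities persist there.

Repeat the proof of Theorem \ref{thm:main} with $s'$ in place of $s$. In \eqref{eq:tail} a thin neighbourhood $N'$ of $\Gamma'$ must now be removed as well. This affects only Step 3, where $\langle p,e_w\rangle$ gains the term $-\langle Ja,JM^+\rangle_{N'}$. Lemma \ref{lem:shift} applies equally at $\Gamma'$, near which $M^+=s'_w+\OO(1/n)$ and $|a|\le\sup_{E_+}|a|$. So this term is
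\[
-(a,s'_w)_{\Gamma'}+\OO(1/n)\sup_{E_+}|a|.
\]
The right side of \eqref{eq:cancel} gains the term $-(a,s_w'-s_w)_\Gamma=(a,s'_w)_{\Gamma'}$. The two new main terms cancel, so \eqref{eq:key} still holds. Steps 4 and 5 are unchanged.
\end{proof}

\section{The edge in $d$ complex dimensions}\label{sec:d}

We now assume the hypotheses of Theorem \ref{thm:edge}. Write $u=(u_1,u')$, $x=\Re u_1$ and $x_+=\max(x,0)$.

We rescale about points $z_n\to z_0$. These equal $z_0$ except at the very end of the section. Let $h_n$ be a holomorphic polynomial such that $2\Re h_n$ is the pluriharmonic part of the second order Taylor polynomial of $u\mapsto nQ(z_n+Gu/\sqrt n)$. Put
\[
Q_n(u)=nQ\Big(z_n+\frac{Gu}{\sqrt n}\Big)-2\Re h_n(u),\qquad R_n(u)=n(Q-\check Q)\Big(z_n+\frac{Gu}{\sqrt n}\Big).
\]
Then $Q_n\to|u|^2$ in $C^2_{\rm loc}$, and $\check Q_n=Q_n-R_n$ is plurisubharmonic.

Let $\mathcal F_n$ be the space of functions $p(z_n+Gu/\sqrt n)\,e^{-h_n(u)}$ with $p\in\mathcal P_n$, normed by $\|f\|_n^2=\int|f|^2e^{-Q_n}dA$. Its reproducing kernel is
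\[
k_n(u,v)=\frac{e^{-h_n(u)-\overline{h_n(v)}}}{n^d\det H}\,K_n\Big(z_n+\frac{Gu}{\sqrt n},z_n+\frac{Gv}{\sqrt n}\Big).
\]
The Fock space $\mathcal F$ consists of the entire functions with $\|f\|_{\mathcal F}^2=\int|f|^2e^{-|u|^2}dA<\infty$.

\subsection{The blow-up of the obstacle function}

In this subsection $z_n=z_0$ and $\Sigma_n=\sqrt n\,G^{-1}(S-z_0)$.

\begin{lemma}\label{lem:blow}
Every subsequence has a further subsequence along which $R_n$ converges locally uniformly to some $W\ge0$ of class $C^{1,1}$. The function $|u|^2-W$ is plurisubharmonic. Its complex Hessian has determinant $\mathbf 1_{\{W=0\}}$ almost everywhere, and $\mathbf 1_{\Sigma_n}\to\mathbf 1_{\{W=0\}}$ in $L^1_{\rm loc}$.
\end{lemma}

\begin{proof}
The non-negative function $Q-\check Q$ vanishes at $z_0$, and hence so does its gradient. By (R), the second derivatives of $R_n$ are uniformly bounded on $|u|\le\sqrt n$. This gives compactness.

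The Monge--Amp\`ere operator is weakly continuous under locally uniform convergence of plurisubharmonic functions \cite{BT}. So by (R), $\mathbf 1_{\Sigma_n}$ converges weakly to the Hessian determinant of $|u|^2-W$. This limit vanishes on $\{W>0\}$, because $\Sigma_n$ eventually avoids each compact subset of that set. It equals $1$ almost everywhere on $\{W=0\}$, because the Lipschitz function $\nabla W$ vanishes there. Finally, weak convergence of indicator functions to an indicator function implies convergence in $L^1_{\rm loc}$.
\end{proof}

For $d=1$ the next lemma follows from uniqueness in the Cauchy problem for the Laplacian. For $d>1$ the equation is nonlinear and degenerate. We use a weak form of the observation of Bedford and Kalka \cite{BK} that the gradient of a smooth solution is holomorphic along the Monge--Amp\`ere foliation.

\begin{lemma}\label{lem:rigid}
If $W$ is as in Lemma \ref{lem:blow} and $\{W=0\}$ equals $\{x\le0\}$ up to a null set, then $W=2x_+^2$.
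\end{lemma}

\begin{proof}
The function $\Psi=|u'|^2+2x_+^2-W$ is $C^{1,1}$. For $x<0$ it equals $|u'|^2$, and for $x>0$ it has the same complex Hessian as $|u|^2-W$. So the matrix $(\partial_j\db_k\Psi)$ is positive semidefinite and singular almost everywhere on $\C^d$. We must show that the Lipschitz function $q=\partial_1\Psi$ vanishes.

Let $(a_{jk})$ be the cofactor matrix of this Hessian. It is bounded and positive semidefinite, and
\begin{equation}\label{eq:div}
\sum_j\partial_ja_{jk}=0,\qquad\sum_k\db_ka_{jk}=0
\end{equation}
as distributions. These identities hold for smooth functions and pass to $\Psi$ by mollification. Put $[X,Y]=\sum a_{jk}X_j\overline{Y_k}$. Since the Hessian is singular, $\sum_ka_{jk}\db_kq=0$ for every $j$. In other words, $\partial\bar q$ is a null vector of the form $[\cdot,\cdot]$.

For smooth compactly supported $\psi$, two integrations by parts using \eqref{eq:div} give
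\[
\int[\partial\psi,\partial q]=-\int\bar q\sum a_{jk}\partial_j\db_k\psi=\int[\partial\bar q,\partial\bar\psi]=0.
\]
By approximation, the left side also vanishes for compactly supported Lipschitz $\psi$. Let $F$ be smooth, real and superharmonic on $\C$, let $f=F(q)$, and let $\varphi\ge0$ be Lipschitz with compact support. Taking $\psi=\varphi\cdot(\db F)(q)$ gives
\begin{equation}\label{eq:super}
\int[\partial\varphi,\partial f]=-\int\varphi\,(\Delta F)(q)\,[\partial q,\partial q]\ge0.
\end{equation}

Work in a fixed ball, and take $f=L-\log(|q|^2+\epsilon)$, with $L$ so large that $f\ge1$ there for all $\epsilon<1$. Let $\chi$ be a real test function in the ball. With $\varphi=\chi^2/f$, \eqref{eq:super} and the Cauchy--Schwarz inequality give
\[
\int\chi^2\,[\partial\log f,\partial\log f]\le4\int[\partial\chi,\partial\chi].
\]
The right side does not depend on $\epsilon$. As $\epsilon\to0$, the functions $g_\epsilon=\log f/\log\log(1/\epsilon)$ converge boundedly to the indicator of $Y=\{q=0\}$, and $[\partial g_\epsilon,\partial g_\epsilon]\to0$ in $L^1_{\rm loc}$. By \eqref{eq:div} and Cauchy--Schwarz,
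\[
\sum_j\partial_j(g_\epsilon a_{j1})=\sum_ja_{j1}\partial_jg_\epsilon\to0\quad\text{in }L^2_{\rm loc}.
\]
Therefore $\sum_j\partial_j(\mathbf 1_Ya_{j1})=0$ on $\C^d$.

Almost everywhere on $Y$ we have $\nabla q=0$. There the first row of the Hessian vanishes, so $a_{j1}=0$ for $j\neq1$. It follows that $\partial_1(\mathbf 1_Ya_{11})=0$. Being real, $\mathbf 1_Ya_{11}$ does not depend on $u_1$. It equals $1$ for $x<0$, hence almost everywhere. So $q\equiv0$, which gives $\Psi=|u'|^2$.
\end{proof}

\subsection{Upper and lower bounds for the kernel}

The upper bound is standard, see \cite{Be1}.

\begin{lemma}\label{lem:upper}
For $f\in\mathcal F_n$ we have $|f|^2\le C\|f\|_n^2\,e^{\check Q_n}$. In particular, $k_n(u,u)e^{-Q_n(u)}\le Ce^{-R_n(u)}$.
\end{lemma}

\begin{proof}
Let $0\neq p\in\mathcal P_n$, and let $|p|^2e^{-nQ}$ attain its maximum $M$ at $y$. By the definition of $\check Q$, we have $|p|^2\le Me^{n\check Q}$ everywhere. Evaluating at $y$ shows that $y\in S$. On the ball of radius $n^{-1/2}$ about $y$, the function $nQ$ differs from a pluriharmonic function by $\OO(1)$, uniformly for $y\in S$. The mean value inequality gives $M\le Cn^d\|p\|^2$. Now rescale.
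\end{proof}

Given a continuous $W\ge0$, let $\mathcal S_W\subset\mathcal F$ be the space of entire functions $f$ such that $|f|^2e^{W-|u|^2}=\OO(|u|^{-N})$ at infinity for every $N$.

\begin{lemma}\label{lem:lower}
Suppose that $R_n\to W$ locally uniformly along a subsequence, and that $\mathcal S_W$ contains functions $f_1,f_2$ without common zeros. Then along this subsequence
\[
\liminf k_n(v,v)\ge|f(v)|^2/\|f\|_{\mathcal F}^2\qquad\text{for all }v\in\C^d,\ 0\ne f\in\mathcal S_W.
\]
\end{lemma}

\begin{proof}
Put $\Phi=|u|^2-W=\lim\check Q_n$ and
\[
\psi=\log\big(|f|^2+|f_1|^2+|f_2|^2\big)+(d+2)\log(1+|u|^2).
\]
This function is smooth, its complex Hessian is at least $(1+|u|^2)^{-2}$, and $\psi-\Phi\to-\infty$ at infinity.

Fix $\rho>|v|+1$. Choose $L\ge0$ with $\psi>\Phi-L+1$ for $|u|\le3\rho$. Then choose $\rho'>3\rho$ with $\psi<\Phi-L-1$ for $|u|\ge\rho'$. For large $n$ we have $|\check Q_n-\Phi|<1$ on $|u|\le\rho'+1$. So
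\[
\varphi_n=\begin{cases}\max(\psi,\check Q_n-L),&|u|<\rho'+1,\\ \check Q_n-L,&|u|>\rho',\end{cases}
\]
is well defined and plurisubharmonic. It equals $\psi$ for $|u|\le3\rho$. Moreover $\varphi_n\le\check Q_n+C\le Q_n+C$, where $C$ depends only on $\sup(\psi-\Phi)$ and not on $\rho$.

Let $\chi$ be a cut-off with values in $[0,1]$, equal to $1$ for $|u|\le\rho$ and supported in $|u|\le2\rho$, with $|\nabla\chi|\le C/\rho$. By (H) with $\lambda=c\rho^{-4}$, there is $g_n$ with $\db g_n=f\db\chi$ and
\[
\|g_n\|_n^2\le\int|g_n|^2e^{-\check Q_n}dA\le C\rho^4\int|f\db\chi|^2e^{-\psi}dA\le C\rho^{4-2+2d-2(d+2)}=C\rho^{-2}.
\]
The entire function $\chi f-g_n$ is square integrable against $e^{-\check Q_n}$. Since $\check Q=\log|z|^2+\OO(1)$, it corresponds to a polynomial of degree less than $n$, so it lies in $\mathcal F_n$. The function $g_n$ is holomorphic on the unit ball about $v$, so $|g_n(v)|\le C_v/\rho$. The extremal property of reproducing kernels now gives
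\[
\liminf k_n(v,v)^{1/2}\ge\frac{|f(v)|-C_v/\rho}{\|f\|_{\mathcal F}+C/\rho}.
\]
Let $\rho\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:edge}}

By the Bargmann transform in $u_1$, the elements of $\mathcal F$ are the functions
\[
f(u)=e^{-u_1^2/2}\int_{\mathbb R}g(t,u')\,e^{tu_1}dt,\qquad\|f\|_{\mathcal F}^2=\pi\sqrt{2\pi}\iint|g|^2e^{t^2/2-|u'|^2}dt\,dA(u')<\infty,
\]
with $g$ entire in $u'$. Let $\mathcal F_-$ be the closed subspace where $g=0$ for $t>0$. Its reproducing kernel is
\[
k_-(u,v)=\frac{e^{\sum_{j\ge2}u_j\bar v_j-(u_1^2+\bar v_1^2)/2}}{\pi^d\sqrt{2\pi}}\int_{-\infty}^0e^{t(u_1+\bar v_1)-t^2/2}dt=\frac{e^{\sum_j u_j\bar v_j}}{2\pi^d}\erfc\Big(\frac{u_1+\bar v_1}{\sqrt2}\Big).
\]

\medskip\noindent\emph{(i) implies (ii).}
By Lemmas \ref{lem:blow} and \ref{lem:rigid}, $R_n\to W=2x_+^2$ along the full sequence.

Fix $v$. By Lemma \ref{lem:upper}, the unit vectors $k_n(\cdot,v)/\sqrt{k_n(v,v)}$ form a normal family. Any limit $f$ has $\|f\|_{\mathcal F}\le1$ and $|f|^2\le Ce^{|u|^2-2x_+^2}$. So for fixed $u'$ the function $e^{u_1^2/2}f$ is bounded on $x\ge0$, and the Paley--Wiener theorem gives $f\in\mathcal F_-$. Hence $\limsup k_n(v,v)\le k_-(v,v)$.

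For the lower bound, take $g(t,u')=g_0(t)P(u')$, with $g_0\in C_c^\infty((-\infty,0))$ and $P$ a polynomial. Integration by parts gives
\[
\Big|\int g_0(t)\,e^{tu_1}dt\Big|\le C_N(1+|u_1|)^{-N}e^{C\max(-x,0)}\qquad\text{for every }N.
\]
So the corresponding $f$ lies in $\mathcal S_W$. These functions span a dense subspace of $\mathcal F_-$. For $P=1$, replacing $g_0(t)$ by $e^{i\alpha t}g_0(t)$ translates the countable zero set in $u_1$ by $-i\alpha$. A suitable real $\alpha$ therefore gives two elements of $\mathcal S_W$ without common zeros. Lemma \ref{lem:lower} now yields $\liminf k_n(v,v)\ge k_-(v,v)$.

The functions $k_n$ are locally uniformly bounded and holomorphic in $(u,\bar v)$, and such functions are determined by their values on the diagonal. Therefore $k_n\to k_-$ locally uniformly. This is (ii), with $c_n=e^{-i\Im h_n}$.

\medskip\noindent\emph{(ii) implies (i).}
Let $R_{n_j}\to W$ be any convergent subsequence. By Lemma \ref{lem:blow}, it suffices to show that $\{W=0\}$ equals $\{x\le0\}$ up to a null set. For a positive integer $\lambda$ we have $R_{\lambda^2n}(\lambda u)=\lambda^2R_n(u)$. So (ii) and Lemma \ref{lem:upper}, along $n=\lambda^2n_j$, give
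\[
\erfc(\sqrt2\,\lambda x)\le Ce^{-\lambda^2W(u)}.
\]
Letting $\lambda\to\infty$ shows that $W=0$ for $x\le0$.

Suppose that $\{W=0\}\cap\{x>0\}$ has positive measure. By Rademacher's theorem for $\nabla W$, it contains a point $y$ with $W(y+u)=o(|u|^2)$ as $u\to0$. Take $n=\lambda^2n_j$ and $z_n=z_0+Gy/\sqrt{n_j}$. For fixed $\lambda$ and $j\to\infty$, the function $R_n$ formed at $z_n$ tends to $\lambda^2W(y+u/\lambda)$, while by (ii)
\[
k_n(0,0)=\frac{\mathbb K_n(z_n,z_n)}{n^d\det H}\to\frac{\erfc(\sqrt2\,\lambda\Re y_1)}{2\pi^d}.
\]
Both limits tend to $0$ as $\lambda\to\infty$, the first one locally uniformly. A diagonal sequence therefore has $z_n\to z_0$, $R_n\to0$ locally uniformly, and $k_n(0,0)\to0$. But Lemma \ref{lem:lower}, applied with limit $0$ and $f=f_1=f_2=1$, gives $\liminf k_n(0,0)\ge\pi^{-d}$. This contradiction proves (i). \qed

\begin{thebibliography}{99}\small
\bibitem{ADM} G. Akemann, M. Duits, L. D. Molag, The elliptic Ginibre ensemble: a unifying approach to local and global statistics for higher dimensions, J. Math. Phys. 64 (2023); arXiv:2203.00287.
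\bibitem{Am} Y. Ameur, A formula for the edge density $\sqrt n$-correction for two-dimensional Coulomb systems, arXiv:2510.16945.
\bibitem{ACC} Y. Ameur, C. Charlier, J. Cronvall, The two-dimensional Coulomb gas: fluctuations through a spectral gap, arXiv:2210.13959.
\bibitem{AC} Y. Ameur, J. Cronvall, Szeg\H{o} type asymptotics for the reproducing kernel in spaces of full-plane weighted polynomials, Comm. Math. Phys. 398 (2023); arXiv:2107.11148.
\bibitem{AJ} Y. Ameur, E. Jahic, Szeg\H{o} type correlations for two-dimensional outpost ensembles, arXiv:2603.06191.
\bibitem{BK} E. Bedford, M. Kalka, Foliations and complex Monge--Amp\`ere equations, Comm. Pure Appl. Math. 30 (1977).
\bibitem{BT} E. Bedford, B. A. Taylor, The Dirichlet problem for a complex Monge--Amp\`ere equation, Invent. Math. 37 (1976).
\bibitem{Bell} S. R. Bell, \emph{The Cauchy Transform, Potential Theory and Conformal Mapping}, CRC Press.
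\bibitem{Be1} R. J. Berman, Bergman kernels for weighted polynomials and weighted equilibrium measures of $\C^n$, Indiana Univ. Math. J. 58 (2009).
\bibitem{Be2} R. J. Berman, Determinantal point processes and fermions on polarized complex manifolds: bulk universality, in \emph{Algebraic and Analytic Microlocal Analysis}, Springer, 2018.
\bibitem{BY} S.-S. Byun, M. Yang, Determinantal Coulomb gas ensembles with a class of discrete rotational symmetric potentials, SIAM J. Math. Anal. 55 (2023).
\bibitem{Ch} C. Charlier, Smallest gaps of the two-dimensional Coulomb gas, preprint, 2025.
\bibitem{CW} J. Cronvall, A. Wennman, A direct approach to soft and hard edge universality for random normal matrices, arXiv:2511.18628.
\bibitem{De} A. Deleporte, Toeplitz operators with analytic symbols, J. Geom. Anal. 31 (2021).
\bibitem{DHS} A. Deleporte, M. Hitrik, J. Sj\"ostrand, A direct approach to the analytic Bergman projection, arXiv:2004.14606.
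\bibitem{FJ} P. J. Forrester, B. Jancovici, Two-dimensional one-component plasma in a quadrupolar field, Int. J. Mod. Phys. A 11 (1996).
\bibitem{He} H. Hedenmalm, Soft Riemann--Hilbert problems and planar orthogonal polynomials, Comm. Pure Appl. Math. 77 (2024); arXiv:2108.05270.
\bibitem{HW} H. Hedenmalm, A. Wennman, Planar orthogonal polynomials and boundary universality in the random normal matrix model, Acta Math. 227 (2021).
\bibitem{Ho} L. H\"ormander, $L^2$ estimates and existence theorems for the $\db$ operator, Acta Math. 113 (1965).
\bibitem{MMO} J. Marzo, L. D. Molag, J. Ortega-Cerd\`a, Universality for fluctuations of counting statistics of random normal matrices, preprint, 2025.
\bibitem{Mo1} L. D. Molag, Edge behavior of higher complex-dimensional determinantal point processes, arXiv:2208.12676.
\bibitem{Mo2} L. D. Molag, A pluricomplex error-function kernel at the edge of polynomial Bergman kernels, arXiv:2604.04661.
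\bibitem{RS} J. Ross, M. Singer, Asymptotics of partial density functions for divisors, J. Geom. Anal. 27 (2017).
\bibitem{RSV} O. Rouby, J. Sj\"ostrand, S. V\~u Ng\d{o}c, Analytic Bergman operators in the semiclassical limit, Duke Math. J. 169 (2020).
\bibitem{Te} N. M. Temme, The asymptotic expansion of the incomplete gamma functions, SIAM J. Math. Anal. 10 (1979).
\bibitem{Wi} H. Widom, Extremal polynomials associated with a system of curves in the complex plane, Adv. Math. 3 (1969).
\bibitem{ZZ} S. Zelditch, P. Zhou, Central limit theorem for spectral partial Bergman kernels, Geom. Topol. 23 (2019).
\end{thebibliography}

\end{document}
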